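\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\begin{document}

\title{The critical dimension for static spherically symmetric extra solutions in the embedding theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the embedding theory spacetime is a surface in an $N$-dimensional Minkowski space, and the field equations have ``extra solutions'' which violate the Einstein equations. Sheykin and Paston argued that for $N=6$ there are no static, spherically symmetric, asymptotically flat extra solutions in vacuum, and left higher dimensions open. We prove that for every $N\le10$ a symmetric vacuum solution with nonzero mass and fall-off $o(r^{-2/3})$ is exactly Schwarzschild at large distances. This covers the dimension $N=10$ in which the theory is usually formulated. The conditions on the dimension, the fall-off and the mass are all sharp. For $N=11$ there are extra solutions which approach the Schwarzschild metric faster than any prescribed power of $1/r$. For $N=7$ there is an explicit wormhole with fall-off exactly $r^{-2/3}$. For $N=6$ there is a massless exterior extra solution with a Gaussian tail, so the six-dimensional statement itself needs an additional hypothesis.
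\end{abstract}

\newpage

\section{Introduction}
Curved spacetimes were represented as surfaces in flat space soon after General Relativity appeared. Kasner \cite{kasner} embedded the exterior Schwarzschild metric in six dimensions, and Fronsdal \cite{fronsdal} later found an embedding which passes through the horizon. Regge and Teitelboim \cite{regge} turned this description into a theory of gravity. They kept the Einstein-Hilbert action, but varied the embedding function $y^a(x^\mu)$, which induces the metric
\begin{align}
g_{\mu\nu}=\partial_\mu y^a\,\partial_\nu y^b\,\eta_{ab},\qquad a,b=0\ldots N-1. \label{ind}
\end{align}
The usual choice is $N=10$, suggested by the local embedding theorem \cite{friedman}. In this paper the ambient space is always the Minkowski space $\mathbb R^{1,N-1}$ with signature $(-+\ldots+)$. As is customary, ``embedding'' means a smooth isometric immersion.

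The Regge-Teitelboim (RT) equations have more solutions than the Einstein equations \cite{regge,deser}. The extra solutions can be read as General Relativity with a fictitious matter \cite{pavsic}, which has been proposed as dark matter. It is therefore important to know whether the field of an isolated static body is still the Schwarzschild field, or whether the body can carry a cloud of this matter.

We show that the answer changes between $N=10$ and $N=11$. Section~2 reviews the earlier work and reduces the equations for arbitrary $N$. Section~3 proves the absence of extra solutions for $N\le10$. Section~4 constructs the extra solutions which show that this result is sharp.

\section{The Regge-Teitelboim equations\\ for symmetric embeddings}
In vacuum the RT equations read
\begin{align}
\partial_\mu\left(\sqrt{-g}\,G^{\mu\nu}\partial_\nu y^a\right)=0, \label{RT}
\end{align}
and a solution is called extra if $G^{\mu\nu}\ne0$. We study them in an exterior region $r>r_0$ for the metrics
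\begin{align}
-(1-P(r))\,dt^2+(1-Q(r))\,dr^2+r^2d\omega^2,\qquad P,Q<1, \label{metr}
\end{align}
where $\omega$ is a point of the unit sphere. An embedding is called symmetric if the rotations and the shifts of $t$ are induced by an action of $SO(3)\times\mathbb R$ by Poincar\'e transformations of the ambient space.

Estabrook \cite{estabrook} found extra solutions of the form (\ref{metr}) for $N=6$, but they are not asymptotically flat. Sheykin and Paston \cite{sp} examined the six types of symmetric six-dimensional embeddings, allowing also other ambient signatures, and concluded that $P,Q\to0$ excludes extra solutions. Their idea, which we use several times, is to evaluate a conserved current at spatial infinity. It shows that either $G^{rr}$ or the derivative of a function $h(r)$ in the embedding vanishes. The second alternative is ruled out in \cite{sp} without a detailed argument. In higher dimensions its analogue is the main difficulty, because several free functions remain after all the conserved currents have been set to zero.

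Since then, exact extra solutions have been found in $2+1$ dimensions \cite{grechko}. For $N=10$, static configurations have been studied in the weak field approximation \cite{weak,cond,ziyat}. The ball-shaped ones of \cite{cond,ziyat} have a density falling as $r^{-2}$ in the bounded region where the approximation applies. The symmetric embeddings of (\ref{metr}) in $\mathbb R^{1,9}$ were sorted into 52 classes in \cite{class}, without imposing the field equations. We know of no earlier result on the absence of asymptotically flat extra solutions for $N>6$ that covers these classes.

To treat all the classes together we use the group-theoretic method of \cite{ps,class} in a coordinate-free form. The compact group $SO(3)$ fixes a point, which we take as the origin, and a timelike vector. So the ambient space splits as
\[
W_0\oplus\bigoplus_{\ell\ge1}W_\ell\otimes H_\ell .
\]
Here $W_0$ is Lorentzian, the other $W_\ell$ are Euclidean, and $H_\ell$ is the real representation of spin $\ell$ and dimension $2\ell+1$. The rotations about the axis $\omega$ fix only one line in $H_\ell$. It is spanned by a unit vector $Y_\ell(\omega)$ whose components are spherical harmonics, with
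\[
\Delta Y_\ell=-2\lambda_\ell Y_\ell,\qquad dY_\ell\cdot dY_\ell=\lambda_\ell\,d\omega^2,\qquad \lambda_\ell=\ell(\ell+1)/2 .
\]
Therefore every symmetric embedding has the form
\begin{align}
y=z(t,r)+\sum_{\ell\ge1}v_\ell(t,r)\otimes Y_\ell(\omega),\qquad z\in W_0,\quad v_\ell\in W_\ell. \label{gen}
\end{align}
We write $v=(v_1,v_2,\ldots)$ and $x=(z,v)$. Let $\Lambda$ be the operator equal to $\lambda_\ell$ on $W_\ell$ and to zero on $W_0$. The time shifts commute with the rotations, so
\[
K\equiv\partial_tx=\Omega x+b,\qquad A\equiv\partial_t^2x=\Omega K,
\]
where $b\in W_0$ and $\Omega$ is a constant antisymmetric operator which preserves each $W_\ell$. From now on we put $t=0$.

Let a prime denote the derivative with respect to the \emph{proper radial distance} $s$, and set
\[
n=\sqrt{1-P},\qquad w=r'=(1-Q)^{-1/2},\qquad u=1-w^2 .
\]
The conditions (\ref{ind}) become
\begin{align}
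K\cdot K=-n^2,\qquad K\cdot x'=0,\qquad x'\cdot x'=1,\qquad x\cdot\Lambda x=r^2. \label{iso}
\end{align}
They imply $A\cdot x'=nn'$ and $\Lambda x\cdot x'=rw$. The Einstein tensor is described by $\Pi=nr^2G^{ss}$, $E=nr^2G^{tt}$ and $\tau=2nr^2G^{\theta\theta}$. The standard expressions for them are
\begin{align}
\Pi=2rwn'-nu,\qquad nE=u-2rw',\qquad r\tau=2(nw'+wn'+rn''). \label{G}
\end{align}
The second one can also be written as
\begin{align}
nE=\frac{d(ru)}{dr}=\big(2r(1-w)\big)'+(1-w)^2. \label{E}
\end{align}
Substituting (\ref{gen}) in (\ref{RT}) we obtain
\begin{align}
(\Pi x')'=-EA+\tau\Lambda x. \label{ode}
\end{align}
The scalar product of this equation with $x'$ holds automatically. It is the Bianchi identity
\begin{align}
\Pi'=\tau rw-Enn'. \label{bianchi}
\end{align}

\section{The absence of the extra solutions\\ in ten and fewer dimensions}
The idea of this section is to replace the missing conserved currents by quantities which are proportional to a power of $\Pi$ and are either monotonic or almost conserved. Their behavior at infinity then forces $\Pi=0$.

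We assume that, as $r\to\infty$,
\begin{gather}
P\to0,\qquad r\frac{dP}{dr}=o(r^{-2/3}),\qquad Q=o(r^{-2/3}), \label{AF}\\
\liminf r|Q|>0. \label{mass}
\end{gather}
The ADM mass is the limit of $-rQ/2$. So both conditions hold for any metric with the usual $1/r$ fall-off and a nonzero mass of either sign. We will prove the following statement.

\medskip\noindent\emph{If a symmetric embedding in $\mathbb R^{1,N-1}$ with $N\le10$ satisfies (\ref{RT}), (\ref{AF}) and (\ref{mass}), then $G^{\mu\nu}=0$ for all sufficiently large $r$. The same holds for every $N$ if, as in \cite{sp}, the angles enter the embedding only through three components $r\omega$.}
\medskip

Throughout the proof $r$ is sufficiently large, and $c,C$ denote positive constants which may change from line to line. The assumptions give
\begin{align}
n,w\to1,\qquad n'=o(r^{-5/3}),\qquad \Pi=o(r^{-2/3}),\qquad \frac cr\le|u|=o(r^{-2/3}). \label{est}
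\end{align}

\paragraph{The time shifts.}
The vectors orthogonal to $K$, among them $x'$, $A$ and $v$, form a Euclidean space. In an orthonormal frame $K/n,e_1,e_2,\ldots$ the constant $\operatorname{tr}\Omega^2$ equals $2|A|^2/n^2-\sum_{ij}(e_i\cdot\Omega e_j)^2$. Hence all matrix elements of $\Omega$ in this frame are $O(1+|A|)$, and
\begin{align}
|\Omega\xi\cdot\Omega\zeta|\le C(1+|A|^2)\,|\xi|\,|\zeta|\qquad\text{for }\xi,\zeta\perp K. \label{frame}
\end{align}

By the standard classification of Lorentz generators, the restriction of $\Omega$ to $W_0$ is of one of three types.
\begin{enumerate}
\item Elliptic: a Euclidean rotation, possibly zero. After a shift of the origin $\Omega b=0$, so $b\cdot b=-k^2$ and
\begin{align}
|\Omega x|^2=k^2-n^2,\qquad k\ge1,\qquad |A|\ge c\sqrt{k^2-n^2}. \label{ell}
\end{align}
\item Hyperbolic: a boost in a Lorentzian plane $L$, together with a rotation of its orthogonal complement.
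\item Parabolic: a null rotation in a Lorentzian 3-space $L$, together with a rotation of its orthogonal complement.
\end{enumerate}
For the last two types let $K_L$ be the projection of $K$ on $L$, and put $n_L^2=-K_L\cdot K_L\ge n^2$ and $A_L=\Omega K_L$. For a boost $|A_L|=an_L$ with a constant $a>0$. For a null rotation $|A_L|=|l\cdot K|=|l\cdot b|$, where $l$ is a fixed null vector with $\Omega l=0$. This constant is nonzero because $K$ is timelike. For both types
\begin{align}
c\le|A_L|\le Cn_L,\qquad |A|\ge|A_L|,\qquad A_L\cdot x'=n_Ln_L'. \label{AL}
\end{align}
Thus $|A|\ge c$, except for the elliptic type with $k=1$.

For the elliptic type the components of $K$ are bounded. By (\ref{iso}) so are those of $x'$, and hence $\Pi x'\to0$. By (\ref{ode}) the projection of $\Pi x'$ on $W_0\cap\ker\Omega$ is constant, so it is zero. This gives
\begin{align}
z'\in\Omega W_0\quad\text{wherever }\Pi\ne0\qquad\text{(elliptic type)}. \label{ker}
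\end{align}

If $N\le10$, the blocks $H_\ell$ occupy at most nine dimensions. Their possible sizes are
\[
3,\quad5,\quad7,\quad9,\quad3+3,\quad3+3+3,\quad3+5 .
\]
The operator $\Omega$ can act nontrivially on $v$ only for $3+3$ and $3+3+3$. So the following four cases are exhaustive. We show that $\Pi=0$ in each case that can occur.

\paragraph{Case 1: a single spin, with $\Omega=0$ on $W_\ell$.}
Here $\ell=1$ or $\dim W_\ell=1$, and we allow any $N$. Put $\lambda=\lambda_\ell$ and $U=1-w^2/\lambda$. We have $K,A\in W_0$ and $z'\perp K$. For $\ell=1$ the vector $v/r$ is a unit vector orthogonal to $K$, and $x'\cdot v/r=w$, so $u\ge0$. Thus $U\ge c/r$ for every $\ell$.

By (\ref{ode}) the bivector $\Pi\,v\wedge v'$ is constant. It is trivially zero if $\dim W_\ell=1$. For $\ell=1$ its norm is at most $|\Pi|r\sqrt u$, which tends to zero by (\ref{est}), so it is zero again. This is the step which determines the exponent $2/3$. Hence $\Pi v'=\Pi wv/r$ everywhere, and
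\begin{align}
(\Pi w)'=\lambda\tau r,\qquad(\Pi z')'=-EA,\qquad |z'|^2=U\ \text{ wherever }\Pi\ne0. \label{one}
\end{align}

Let $\zeta$ be the part of $z'$ orthogonal to $A$, and define $F$ by
\[
\zeta=z'-\frac{nn'}{|A|^2}A,\qquad F=\Pi^2|\zeta|^2 .
\]
We will see that $A\ne0$. Since $|\zeta|\le|z'|\le1$, we have $F\to0$. When $F$ is differentiated, all terms of $(\Pi\zeta)'$ along $A$ drop out. Using $A'=\Omega^2z'$ we get
\begin{align}
F'=\frac{2\Pi^2nn'}{|A|^2}\;\Omega\zeta\cdot\Omega z'. \label{F}
\end{align}

Suppose first that $|A|\ge c$. Wherever $\Pi\ne0$ we have $|z'|\ge cr^{-1/2}$, so
\begin{align}
|z'-\zeta|=\frac{n|n'|}{|A|}=o(|z'|). \label{close}
\end{align}
Then (\ref{frame}) and (\ref{F}) give $|F'|\le C|n'|F$. This also holds where $\Pi=0$, since both sides vanish there. As $n'$ is integrable and $F\to0$, the Gronwall inequality gives $F=0$. By (\ref{close}), $\Pi=0$.

There remains the elliptic type with $k=1$, for which $n\le1$. We first show that
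\begin{align}
n'\ge c/r^2. \label{attr}
\end{align}
Eliminating $\tau$ between (\ref{bianchi}) and (\ref{one}) gives $U\Pi'-\Pi ww'/\lambda=-n'(u-2rw')$. With the help of $\Pi+nu=2rwn'$ this can be written as
\begin{align}
\Psi'=-2(1-w)n',\qquad\Psi\equiv\frac{\Pi U+n(1-w)^2}{w}. \label{Psi}
\end{align}
Since $\Psi\to0$, integration from infinity gives $\Psi=o(r^{-4/3})$.

For $\lambda>1$ it follows that $\Pi=o(r^{-4/3})=o(|u|)$, so $2rn'=u(1+o(1))$. Thus $|n'|\ge c/r^2$, and $n'$ is positive because $n\le1$ and $n\to1$.

For $\lambda=1$ we have
\begin{align}
\Psi=2run'-n(1-w)^2(2+w). \label{Psi1}
\end{align}
Together with (\ref{Psi}) this gives $r(1+w)\Psi'\le-\Psi$. Wherever $\Psi<0$ we then have $(r\Psi)'\le\Psi\,(w-(1+w)^{-1})<0$. So once $r\Psi$ is negative it keeps decreasing, which contradicts $r\Psi\to0$. Therefore $\Psi\ge0$, and (\ref{Psi1}) yields (\ref{attr}).

From (\ref{attr}) we get $1-n^2\ge c/r$, and then $|A|\ge cr^{-1/2}$ by (\ref{ell}). So $n|n'|/|A|=o(r^{-7/6})$, and (\ref{close}) holds again. By (\ref{ker}), wherever $\Pi\ne0$ both $z'$ and $\zeta$ lie in the Euclidean space $\Omega W_0$, on which $\Omega$ is invertible. Hence $\Omega\zeta\cdot\Omega z'>0$ there. Now (\ref{F}) and (\ref{attr}) show that $F$ is nondecreasing. Being nonnegative and tending to zero, it vanishes, and so $\Pi=0$.

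\paragraph{Case 2: the blocks $3+3$, with $\Omega\ne0$ on $W_1$.}
Here $|\Omega v|=\alpha r$ with $\alpha>0$, which excludes the elliptic type by (\ref{ell}). For the other types $n_L\ge\alpha r$. The vectors $A_L$ and $v/r$ are orthogonal to each other and to $K$, and $x'\cdot v/r=w$. The Bessel inequality gives $|A_L\cdot x'|\le\sqrt u\,|A_L|$. By (\ref{AL}), $|n_L'|\le C\sqrt u\to0$, so $n_L=o(r)$. Thus this case cannot occur.

\paragraph{Case 3: the blocks $3+3+3$, with $\Omega\ne0$ on $W_1$.}
Now $\dim W_0=1$, the type is elliptic, and $u>0$ as before. Write $v=(v_*,f)$, where $\Omega$ annihilates the first component and rotates $f\in\mathbb R^2$ with frequency $\alpha>0$. The function $\chi=k^2-n^2=\alpha^2|f|^2$ is bounded.

At a point with $\Pi\ne0$ we have $z'=0$ by (\ref{ker}). Then (\ref{iso}) gives $|v'|=1$ and $f\wedge f'=0$, so
\[
r\sqrt u=|v\wedge v'|=|v_*f'-v_*'f|\le r|f'|+|f| .
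\]
At a point with $\Pi=0$ we have $2rwn'=nu$. Thus at every point one of two alternatives holds:
\begin{align}
\Pi\ne0:&\qquad|f'|\ge cr^{-1/2},\quad|\chi'|=2\alpha\sqrt\chi\,|f'|; \label{alt1}\\
\Pi=0:&\qquad\chi'\le-c/r^2. \label{alt2}
\end{align}

We claim that $\chi\ge c/r$. This is clear for $k>1$. For $k=1$ the function $\chi\ge0$ tends to zero and, by (\ref{alt1}) and (\ref{alt2}), has no positive critical value. So it is nonincreasing. It cannot vanish on a half-line, since $f=0$ there would violate both alternatives. Hence $\chi>0$. Under (\ref{alt1}) the bounded function $\sqrt\chi$ decreases at a rate of at least $cr^{-1/2}$, so this alternative holds on a subset of $[r,2r]$ of measure $O(\sqrt r)$. Integrating (\ref{alt2}) over the rest of the interval proves the claim.

Now (\ref{alt1}) would give $|\chi'|\ge c/r$, contrary to (\ref{est}). So $\Pi=0$.

\paragraph{Case 4: the blocks $3+5$.}
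Here $\dim W_0\le2$, so $\Omega$ is zero or a boost. If $\Omega=0$, then $n=1$, $\Pi=-u\ne0$, and $z'=0$ by (\ref{ker}). For a boost we can take $b=0$, and (\ref{iso}) shows that $z$ is $n/a$ times a constant unit vector. Then (\ref{ode}) gives $(\Pi n')'=-a^2nE$. Integrating this with (\ref{E}), we find $u=O(1/r)$. For both possibilities $|v'|^2=1-o(r^{-3})$.

The components $v_1,v_2$ are now real numbers. Put
\[
v_1=r\cos\psi,\qquad\sqrt3\,v_2=r\sin\psi,\qquad J=(v_1v_2'-3v_2v_1')/r .
\]
The identity $r^2(J^2+w^2)=|v'|^2|\Lambda v|^2$ and direct differentiation give
\begin{align}
J^2=u+2\sin^2\psi+o(r^{-3}),\qquad r\psi'=\frac{2w\sin\psi\cos\psi+\sqrt3\,J}{1+2\sin^2\psi}. \label{J}
\end{align}

We first prove that $\sin\psi\to0$. Take $\nu=0.47$ for a boost and $\nu=1/3$ for $\Omega=0$, so that $u=o(r^{-2\nu})$. On any interval where $|\sin\psi|\ge r^{-\nu}$, the relations (\ref{J}) give
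\begin{align}
\frac{d\psi}{d\ln r}=\sin\psi\;\frac{2\cos\psi\pm\sqrt6+o(1)}{1+2\sin^2\psi} \label{flow}
\end{align}
with a fixed sign. Suppose that $\sin\psi$ does not tend to zero. Then for a small fixed $\delta>0$ we can start from an arbitrarily large radius at which $|\sin\psi|\ge\delta$. Since $\sqrt6>2$, $\cos\psi$ moves monotonically towards $\mp1$, and reaches the point near this value where $|\sin\psi|=\delta$. From there on $d\ln|\sin\psi|/d\ln r$ is close to $2-\sqrt6$, so
\begin{align}
-0.46<\frac{d\ln|\sin\psi|}{d\ln r}<-0.44\qquad\text{as long as }|\sin\psi|\ge r^{-\nu}. \label{rate}
\end{align}
For a boost $r^\nu|\sin\psi|$ then increases. So (\ref{rate}) applies for all larger $r$ and $\sin\psi\to0$, a contradiction.

For $\Omega=0$, (\ref{rate}) shows that $|\sin\psi|=r^{-1/3}$ at arbitrarily large radii. Multiplying (\ref{ode}) by $v$ gives $(u\,v\cdot v')'=u-2rw'$. By (\ref{E}) this is
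\[
\big[u(r-v\cdot v')+r(1-w)^2\big]'=-(1-w)^2 .
\]
Hence $u(r-v\cdot v')$ has a finite limit. From $|v|^2=r^2(1-\frac23\sin^2\psi)$ and (\ref{J}) we have $r-v\cdot v'=O(r^{1/3})$ at the radii just found, so the limit is zero. But
\[
|u|(r-v\cdot v')\ge|u|(r-|v|)\ge\tfrac13r|u|\sin^2\psi\ge c\sin^2\psi .
\]
So $\sin\psi\to0$ here as well.

Changing the sign of $v_1$ if necessary, we now have $v_1/r\to1$ and $v_1'\to1$. Moreover $v_2\ne0$ for large $r$. For $u<0$ this follows from (\ref{J}). For $u>0$ the function $J$ has a fixed sign, so $v_2'$ has this sign at every zero of $v_2$, and there is at most one zero.

By (\ref{ode}), $(r\Pi J)'=-2\Pi v_1'v_2'$. In terms of $\gamma=d\ln|v_2|/d\ln v_1$ this becomes
\begin{align}
S'=\frac{\Pi\,v_1'^2}{\sqrt{v_1}}\Big(\gamma^2-\frac32\gamma+\frac32\Big),\qquad
S\equiv-\frac{\sqrt{v_1}\,r\Pi J}{v_2}=\sqrt{v_1}\,\Pi v_1'(3-\gamma). \label{S}
\end{align}
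The quadratic factor is positive, and $S$ vanishes at the zeros of $\Pi$. So $\Pi$ cannot be nonzero between two of its zeros. Either $\Pi=0$ for all large $r$, or $\Pi\ne0$ on a half-line.

On such a half-line $S\operatorname{sign}\Pi$ increases. It cannot stay nonpositive, since $\gamma\ge3$ is incompatible with $|v_2|\le r$. So eventually $3-\gamma\ge c/(\sqrt r\,|\Pi|)\to\infty$. Then $|v_2|$ decreases, $v_2'$ is integrable, and $\sin\psi=O(1/r)$. But now (\ref{J}) and (\ref{est}) give $|v_2'|\ge cr^{-1/2}$, a contradiction. So $\Pi=0$.

\paragraph{The remaining Einstein equations.}
With $\Pi=0$ we have $EA=\tau\Lambda x$. Also $A\ne0$, because $A\cdot x'=nn'=n^2u/(2rw)\ne0$. In Cases 1 and 4 the vector $A$ lies in $W_0$, while $\Lambda x$ is nonzero and orthogonal to $W_0$. So $E=\tau=0$. In Case 3 the $v_*$ component gives $\tau v_*=0$, where $v_*\neq0$ because $f$ is bounded, and again $E=\tau=0$. This completes the proof.

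So for $N\le10$ the metric is exactly Schwarzschild at large $r$. If $P$ and $Q$ are analytic, it is Schwarzschild in the whole vacuum region. Without analyticity the conclusion still extends inwards as long as $x'$, $A$ and $\Lambda x$ are linearly independent. Indeed, (\ref{ode}) then gives $|\Pi'|+|E|+|\tau|\le C|\Pi|$ on compact intervals.

\section{The existence of the extra solutions\\ when one of the conditions is dropped}
We now show that the bound $N\le10$, the exponent in (\ref{AF}) and the mass condition (\ref{mass}) are each needed. In every example we omit one component of (\ref{ode}), since its product with $x'$ is the identity (\ref{bianchi}).

\paragraph{Eleven dimensions.}
\emph{For every $M>0$ and $\beta>1$ there is an analytic symmetric solution of (\ref{RT}) in $\mathbb R^{1,10}$, defined for large $r$, with}
\begin{align}
n^2=1-\frac{2M}r+O(r^{-\beta}),\quad w^2=1-\frac{2M}r+O(r^{-\beta-2}),\quad G^{ss}\sim\frac{C_0}{r^{\beta+2}}, \label{as11}
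\end{align}
\emph{where $C_0\ne0$ can have either sign.}

Choose $\kappa=\alpha^2=(2\beta-1)/(2\beta+1)$ and consider
\begin{align}
y=\big(X\sinh t,\ X\cosh t,\ r\cos\psi\;\omega,\ r\sin\psi\cos\alpha t\;\omega,\ r\sin\psi\sin\alpha t\;\omega\big),
\end{align}
where $X$ and $\psi$ depend on $r$. The conditions (\ref{iso}) are $n^2=X^2-\kappa r^2\sin^2\psi$ and $u=X'^2+r^2\psi'^2$. The equation (\ref{ode}) reduces to
\begin{align}
(\Pi X')'=-EX,\qquad(\Pi r^2\psi')'=\kappa Er^2\sin\psi\cos\psi. \label{two}
\end{align}
We turn $r=\infty$ into an equilibrium of a regular dynamical system. Put $\epsilon=1/r$, $D=r\,d/dr$ and
\[
u=\epsilon\mu,\qquad\sin\psi=\sqrt\epsilon\,\rho,\qquad X'=\sqrt\epsilon\,p,\qquad r\psi'=\sqrt\epsilon\,q .
\]
Then $w=\sqrt{1-\epsilon\mu}$, $\cos\psi=\sqrt{1-\epsilon\rho^2}$, and $X=\sqrt r\,Z$ with $Z=\sqrt{\kappa\rho^2+\epsilon n^2}$. The definitions of $\epsilon$, $q$ and $\Pi$ read
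\begin{align}
D\epsilon=-\epsilon,\qquad D\rho=\frac\rho2+\frac{q\cos\psi}{w},\qquad Dn=\frac{\Pi+\epsilon n\mu}{2w^2}. \label{sys1}
\end{align}
The condition on $u$ and the definition of $p$ become
\begin{align}
p^2+q^2=\mu,\qquad Zp-\kappa\rho\,(w\rho+q\cos\psi)=\frac{\epsilon n(\Pi+\epsilon n\mu)}{2w}. \label{alg}
\end{align}
Since $nE=\epsilon D\mu$, the equations (\ref{two}) are equivalent to
\begin{gather}
D\mu=-\frac{\epsilon nw}{Z}\Big(D(\Pi p)-\frac{\Pi p}2\Big), \label{sys2}\\
D(\Pi q)+\frac{\Pi q}2=-\frac{\kappa\rho\cos\psi}{Z}\Big(D(\Pi p)-\frac{\Pi p}2\Big). \label{sys3}
\end{gather}

Consider the point
\[
\epsilon=\Pi=0,\quad n=1,\quad\mu=2M,\quad\rho=\rho_0\equiv\sqrt{\frac{8M}{1+\kappa}},\quad p=\frac{\sqrt\kappa\,\rho_0}2,\quad q=-\frac{\rho_0}2 .
\]
It satisfies (\ref{alg}), and the right hand sides of (\ref{sys1}) vanish there. The Jacobian of (\ref{alg}) with respect to $(p,q)$ equals $\sqrt\kappa(1-\kappa)\rho_0^2\ne0$. So near this point $p$ and $q$ are analytic functions of $(\epsilon,\Pi,\mu,n,\rho)$. At $\epsilon=0$ they obey $p=\sqrt\kappa(\rho+q)$, which gives $\partial q/\partial\rho=\kappa/(1-\kappa)$ at the chosen point.

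By the chain rule and (\ref{sys1}), the equations (\ref{sys2}), (\ref{sys3}) are linear equations for $D\mu$ and $D\Pi$, with free terms divisible by $\Pi$. At the chosen point their matrix is diagonal, with entries $1$ and $q+\sqrt\kappa\,p=(\kappa-1)\rho_0/2\neq0$. Solving them we get
\begin{align}
D\Pi=\Pi\,\mathcal B,\qquad D\mu=\epsilon\Pi\,\mathcal C, \label{sys4}
\end{align}
with analytic functions $\mathcal B$ and $\mathcal C$. At the chosen point
\[
\mathcal B=-\frac{q-\sqrt\kappa\,p}{2(q+\sqrt\kappa\,p)}=-\frac{1+\kappa}{2(1-\kappa)}=-\beta .
\]

So this point is an equilibrium of the analytic system (\ref{sys1}), (\ref{sys4}). In the variables $(\epsilon,\Pi,\mu,n,\rho)$ the linearization is triangular, with diagonal entries
\[
-1,\quad-\beta,\quad0,\quad0,\quad\frac12+\frac\kappa{1-\kappa}=\beta .
\]
The stable manifold theorem \cite{kelley} states that an equilibrium of a smooth system has a local invariant manifold, tangent to the spectral subspace of the eigenvalues with negative real part, on which the orbits converge to it exponentially. Here the last three eigenvalues belong to the subspace $\epsilon=\Pi=0$, so the stable manifold is a graph over $(\epsilon,\Pi)$.

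Take an orbit on it with $\epsilon>0$ and $\Pi\ne0$ of either sign. It defines an embedding which solves (\ref{RT}). Along it $\mathcal B+\beta$ is integrable in $\ln r$, so $\Pi\sim C_0r^{-\beta}$ with $C_0\ne0$. Then (\ref{sys4}) gives $\mu=2M+O(r^{-\beta-1})$, and (\ref{sys1}) gives $D\ln[n^2/(1-2M/r)]=O(r^{-\beta})$. This proves (\ref{as11}).

Adding constant coordinates gives such solutions for every $N\ge11$. In these dimensions no power-law rate of approach to the Schwarzschild metric excludes extra solutions.

\paragraph{The critical fall-off.}
Take $n=1$ and $W_\ell=\mathbb C$ for a single spin $\ell$, so that $N=4\ell+3$. With $\lambda=\lambda_\ell$ put
\[
y=\big(t,\ \lambda^{-1/2}\,r\,e^{i\varphi}\,Y_\ell(\omega)\big).
\]
Then $\Pi=-u$. The conditions (\ref{iso}) hold if $r\varphi'=\sqrt{\lambda-w^2}$, and (\ref{ode}) reduces to $ur^2\varphi'=\text{const}$. So we have the exact extra solution
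\begin{align}
r=\frac{R\sqrt\lambda}{(1-w^2)\sqrt{\lambda-w^2}},\qquad ds=\frac{dr}{w},\qquad-1<w<1. \label{worm}
\end{align}
The derivative $ds/dw$ is positive and analytic, and $s$ runs over the whole real line. At $w=0$ the equations hold by continuity. This is a regular wormhole with a throat of radius $R$. Its spatial sections are critical points of the total scalar curvature, that is, 2-minimal submanifolds in the sense of \cite{labbi}. For $\ell=1$ the ansatz is the one used for the Lagrangian catenoid \cite{hl}.

For $\ell=1$ the solution lies in $\mathbb R^{1,6}$ and can be written as $y=(t,\,R(1+i\xi)^3\omega)$, $\xi\in\mathbb R$. Its metric is
\begin{align}
-dt^2+\frac{dr^2}{1-(R/r)^{2/3}}+r^2d\omega^2 .
\end{align}
It satisfies (\ref{mass}), and it satisfies (\ref{AF}) with $O$ in place of $o$. \emph{So the exponent $2/3$ cannot be improved for $7\le N\le10$, and the condition $P,Q\to0$ of \cite{sp} is insufficient already for $N=7$.} For $\ell=2$ we get a wormhole in $\mathbb R^{1,10}$ with the finite ADM mass $\sqrt{3/8}\,R$. This immersion is two-to-one, since $Y_2$ is even.

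\paragraph{Zero mass.}
\emph{In $\mathbb R^{1,5}$ there is an analytic symmetric extra solution, defined for large $r$, for which $P$, $dP/dr$ and $Q$ are $O(e^{-2r^2})$.}

Consider
\begin{align}
y=\big(t,\ f(r)\cos t,\ f(r)\sin t,\ r\omega\big). \label{six}
\end{align}
This is the spiral embedding of \cite{sp} with $k=1$ and $h=0$. A subscript $r$ denotes $d/dr$, so $P=f^2$ and $Q=-f_r^2$. Writing $w=\cos\vartheta$ and $f'=\sin\vartheta$, we reduce (\ref{ode}) to $\Pi\vartheta'=Ef\cos\vartheta-\tau r\sin\vartheta$. For $f_r\ne0$, substitution of (\ref{G}) with $n^2=1-f^2$ turns this into
\begin{align}
3\,(2rf+n^2f_r)\,f_{rr}+(1+f_r^2)\,f_r\Big(3f+\frac{2rf_r}{n^2}\Big)=0.
\end{align}
Put $f_r=-r\sigma f$. For $5/2\le\sigma\le3$, large $r$ and small $rf$, the equation becomes
\begin{align}
\frac{\sigma_r}{r}&=\sigma^2-\frac\sigma{r^2}-\frac{\sigma(1+r^2\sigma^2f^2)(2\sigma/n^2-3/r^2)}{3(n^2\sigma-2)}\nonumber\\
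&=\frac{\sigma^2(3\sigma-8)}{3(\sigma-2)}+O(r^{-2}+r^2f^2). \label{sig}
\end{align}

Fix a large $r_1$ and a value $f(r_1)>0$ such that $r_1f(r_1)$ is small. While $\sigma$ stays in $[5/2,3]$, the function $rf$ is positive and decreasing, so the error in (\ref{sig}) remains small. Therefore $\sigma_r<0$ at $\sigma=5/2$ and $\sigma_r>0$ at $\sigma=3$. The initial values $\sigma(r_1)$ for which the solution leaves through the lower end, and those for which it leaves through the upper end, form two disjoint nonempty relatively open subsets of $[5/2,3]$. These cannot cover the interval, so some solution stays in it for all $r\ge r_1$.

For this solution $0<f\le Ce^{-5r^2/4}$ and $|f_r|\le3rf$, which gives the stated decay. It is an extra solution, because
\[
\Pi=\frac{w^2r^2f^2}{n}\,\sigma\,(2-n^2\sigma)<0 .
\]
Thus the branch $dh/dr=0$ discarded in \cite{sp} does contain asymptotically flat extra solutions. As a statement about exterior regions, the result of \cite{sp} needs an additional hypothesis such as (\ref{mass}).

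We conclude that the vacuum RT equations force the far field of a massive, symmetrically embedded static body to be the Schwarzschild field precisely when $N\le10$. The dimension in which the theory is usually formulated is the largest one with this property. Ambient spaces with several timelike directions, and nonsymmetric embeddings of symmetric metrics, are not covered by our analysis.

\end{document}
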